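\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Sharp propagation of regularity]{Sharp propagation of regularity in both variables for the dispersive generalized Benjamin-Ono-Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much two-dimensional Sobolev regularity is propagated from a half-plane by the dispersive generalized Benjamin-Ono-Zakharov-Kuznetsov equation with $0\le\alpha<1$. This answers a question left open by Freire, Mendez and Ria\~no. In contrast with the Zakharov-Kuznetsov equation, the amount is finite. From a half-plane $\{x>x_0\}$, exactly $2$ derivatives beyond the global regularity are propagated uniformly in time, and exactly $2\alpha+4$ at positive times. From any other half-plane, none is propagated. The endpoints are attained, and we find the optimal rate as $t\to0$. Moreover, generic data vanishing on $\{x>0\}$ produce solutions that are nowhere smooth.
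\end{abstract}

\maketitle

\section{Introduction}

We consider real solutions of the initial value problem (IVP) for the \emph{dispersive generalized Benjamin-Ono-Zakharov-Kuznetsov} equation
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_tu-D_x^{\alpha+1}u_x+u_{xyy}+uu_x=0,\qquad (x,y)\in\R^2,\quad 0\le\alpha<1,\\
&u(x,y,0)=u_0(x,y).
\end{aligned}\right.
\end{equation}
Here $D_x^s$ and $J_x^s$ are the Fourier multipliers with symbols $|\xi|^s$ and $(1+\xi^2)^{s/2}$. The case $\alpha=0$ is the Benjamin-Ono-Zakharov-Kuznetsov (BOZK) equation, a model for thin nanoconductors \cite{JCMS}. The limiting case $\alpha=1$ is the Zakharov-Kuznetsov (ZK) equation. For the Cauchy theory see \cite{RV,FMR,CP,N2}.

Isaza, Linares and Ponce \cite{ILP} discovered that, for generalized KdV equations, any extra regularity of the datum on a right half-line travels to the left with infinite speed. This \emph{propagation of regularity} also holds for fractional derivatives \cite{KLPV} and for nonlocal dispersion \cite{ILP2,M1}; see \cite{FLM} for recent related work. For ZK it holds in both variables, to every order, on each half-plane whose normal satisfies $\sqrt3\,\nu_1>|\nu_2|$ \cite{LP,M2}. For \eqref{eq} it has been proved for derivatives in $x$ only, by Nascimento \cite{N1} when $\alpha=0$ and the order is an integer, and by Freire, Mendez and Ria\~no in general. We shall use their results in the following form.

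\begin{theorem}[{\cite[Theorems 1.1, 1.2 and Appendix]{FMR}}]\label{tFMR}
Let $s_0>s_\alpha:=(17-2\alpha)/12$ and $\varrho>0$. There is $T>0$ with the following properties.
\begin{itemize}
\item[(a)] If $\|u_0\|_{H^{s_0}}<\varrho$, then \eqref{eq} has a unique solution in
$$C([0,T];H^{s_0}(\R^2))\cap L^1([0,T];W^{1,\infty}(\R^2)).$$
It depends continuously on $u_0$ in $C([0,T];H^{s_0})$, and it belongs to $C([0,T];H^\infty)$ if $u_0\in H^\infty$.
\item[(b)] If also $J_x^su_0\in L^2(\{x>x_0\})$ for some $s>s_\alpha$, then for all $\epsilon>0$ and $v\ge0$,
$$\sup_{0\le t\le T}\|J_x^su(t)\|_{L^2(\{x>x_0+\epsilon-vt\})}<\infty.$$
\end{itemize}
\end{theorem}

The behavior in both variables, and on other half-planes, is left open in the introduction of \cite{FMR}. We solve this problem for the same class of solutions. For an open set $\Omega$, let $H^s(\Omega)$ be the space of restrictions to $\Omega$ of elements of $H^s(\R^2)$.

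\begin{theorem}\label{tH}
Let $u$ be a solution given by Theorem \ref{tFMR}, and assume that
$$u_0\in H^s(\{x>x_0\}),\qquad s_0\le s\le s_0+2\alpha+4.$$
Put $\beta=\frac12\max\{s-s_0-2,0\}$. Then for all $\epsilon>0$ and $v\ge0$ there is $C$ such that
$$\|u(t)\|_{H^s(\{x>x_0+\epsilon-vt\})}\le Ct^{-\beta},\qquad 0<t\le T.$$
\end{theorem}

We deduce this from a result in the scale adapted to the dispersion,
$$\|f\|_{Y^s}=\big\|(1+|\xi|^{\alpha+1}+\eta^2)^{s/2}\widehat f\,\big\|_{L^2}.$$
The index $s$ counts derivatives in $y$, and $H^s\subset Y^s$ for $s\geq 0$.

\begin{theorem}\label{tY}
Let $s_0>0$, and let $u\in C([0,T];Y^{s_0})$ be a bounded solution of \eqref{eq} with $u_x\in L^1([0,T];L^\infty)$. Assume that $u_0\in Y^s(\{x>x_0\})$, with $s$ and $\beta$ as in Theorem \ref{tH}. Then for all $0<\epsilon<\tau$ and $v\ge0$ there is $C$ such that, for $0<t\le T$,
\begin{equation}\label{eY}
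\begin{aligned}
&\|u(t)\|^2_{Y^s(\{x>x_0+\epsilon-vt\})}\\
&\qquad+\int_{t/2}^t\|u(t')\|^2_{Y^{s+1}(\{\epsilon<x-x_0+vt'<\tau\})}\,dt'\le Ct^{-2\beta}.
\end{aligned}
\end{equation}
If $\beta=0$, the integral may be taken over $[0,t]$.
\end{theorem}

Our last theorem shows that the thresholds, the rate and the direction of the half-plane are all optimal. For a unit vector $\nu$, let
$$\Pi_\nu(R)=\{\nu_1x+\nu_2y>R\},\qquad
\mathfrak B_\nu=\{u_0:\ \|u_0\|_{H^{s_0}}<\varrho,\ u_0=0\text{ on }\Pi_\nu(0)\}.$$

\begin{theorem}\label{tS}
Let $s_0,\varrho,T$ be as in Theorem \ref{tFMR}. For all $u_0$ in a dense $G_\delta$ subset of $\mathfrak B_\nu$, and all $R\in\R$, the solution has the following properties.

If $\nu=(1,0)$, then:
\begin{itemize}
\item[(i)] $u(t)\notin Y^s(\{x>R\})$ for all $t\in(0,T]$ and $s>s_0+2\alpha+4$;
\item[(ii)] $\limsup_{t\to0^+}t^\sigma\|u(t)\|_{Y^s(\{x>R\})}=\infty$ whenever $0\le\sigma<\frac12(s-s_0-2)$;
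\item[(iii)] $u\notin L^2(I;Y^s(B))$ for all $s>s_0+2\alpha+5$, all open intervals $I\subset(0,T)$ and all discs $B\subset\R^2$. In particular, $u$ is not $C^\infty$ on any open subset of $\R^2\times(0,T)$.
\end{itemize}

If $\nu\ne(1,0)$, then:
\begin{itemize}
\item[(iv)] $u(t)\notin H^s(\Pi_\nu(R))$ for all $t\in(0,T]$ and $s>s_0$.
\end{itemize}
\end{theorem}

Since $H^s\subset Y^s$, statements (i)--(iii) also hold with $H^s$ in place of $Y^s$. Thus the number of derivatives that are propagated, beyond the global regularity $s_0$, is exactly as follows.
\begin{center}
\begin{tabular}{l|c}
setting & derivatives\\ \hline
$\nu\ne(1,0)$ & $0$\\
$\nu=(1,0)$, uniformly for $t\in[0,T]$ & $2$\\
$\nu=(1,0)$, at each $t>0$ & $2\alpha+4$\\
$\nu=(1,0)$, in $y$, locally and in $L^2_t$ for $t>0$ & $2\alpha+5$
\end{tabular}
\end{center}
So the two-variable principle known for ZK is false for every $\alpha<1$. The solutions in (iii) have derivatives of every order in $x$ by Theorem \ref{tFMR}(b), yet they are nowhere smooth. For ZK, such data give solutions that are smooth for all $t>0$. We are not aware of an earlier sharp, finite bound on the propagation of regularity.

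The thresholds have a simple origin. At transverse frequency $\eta$, the term $u_{xyy}$ translates a wave to the left with speed $\eta^2$. On the other hand, the kernel of $\partial_xD_x^{\alpha+1}$ has a tail $|x|^{-\alpha-3}$. A wave of length $\ell$, lying at distance $\ell$ to the left, therefore leaves on the right a copy of its transverse oscillation, of relative size $t\ell^{-\alpha-2}$. With $\ell\approx1+t\eta^2$, this size is $\eta^{-2}$ when $t=\eta^{-2}$, and $|\eta|^{-2\alpha-4}$ when $t\approx1$.

The main task is to show that the nonlinear flow does no worse. We use a weighted energy method in the tradition of \cite{K,CKS,ILP}, but with a different weight at each dyadic frequency. The weight grows as fast as the tail of the kernel permits, and its profile moves to the left with a speed comparable to the group velocity. Weights at neighboring frequencies are comparable, so the nonlinear terms can be summed. One commutator loses derivatives in the scale $Y^s$. We remove it by a quadratic correction of the unknown, an idea that Ribaud and Vento \cite{RV} used for \eqref{eq} in the form of a modified energy.

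\begin{remark}
The operators $(1-\Delta)^{\pm s/2}$ are pseudolocal. Hence, after an arbitrarily small displacement of the boundary, Theorem \ref{tH} can be restated with the norms $\|(1-\Delta)^{s/2}u\|_{L^2(\{x>x_1\})}$, in the style of \cite{FMR}.
\end{remark}

\begin{remark}
The singularity of the symbol at $\xi=0$ is known to limit the spatial \emph{decay} of solutions of \eqref{eq}; see \cite{CP}. Theorem \ref{tS} shows that it also limits their \emph{regularity}.
\end{remark}

Section \ref{sN} fixes the notation. Section \ref{sP} contains the commutator estimates, the localization lemmas and the weights. In Section \ref{sK} we prove a weighted form of Kato's smoothing effect. Theorems \ref{tH} and \ref{tY} are proved in Section \ref{sM}, and Theorem \ref{tS} in Section \ref{sS}.

\section{Notation}\label{sN}

We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. We put $\jp x=(1+x^2)^{1/2}$ and $x_\pm=\max\{\pm x,0\}$. The norm of $L^2(\R^2)$ is $\|\cdot\|$. Spaces on open sets carry the quotient norm, which is $+\infty$ if there is no extension. By weak compactness, these norms are lower semicontinuous under convergence in $L^2$. Set
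$$a=\alpha+1\in[1,2),\quad \mathcal A=\partial_xD_x^a,\quad \Lambda=D_x^a-\partial_y^2,\quad \mathcal L=\partial_t-\partial_x\Lambda .$$
Then \eqref{eq} reads $\mathcal Lu=-uu_x$. Recall that, for some $c_a>0$,
\begin{equation}\label{ker}
D_x^af(x)=c_a\,\mathrm{p.v.}\!\int\frac{f(x)-f(x-z)}{|z|^{1+a}}\,dz .
\end{equation}

In Sections \ref{sN}--\ref{sM}, $\la$ ranges over $1,2,4,\dots$, and $\mu=\la^{2/a}\in[\la,\la^2]$. Fix a real $p\in C_c^\infty((-2,2))$ with $p=1$ on $[-1,1]$. Let $S^x_\la$ and $S^y_\la$ have the symbols $p(\xi^2/\mu^2)$ and $p(\eta^2/\la^2)$, and put
$$S_\la=S_\la^xS_\la^y,\qquad P_1=S_1,\qquad P_\la=S_\la-S_{\la/2}\quad(\la\geq2),\qquad u_\la=P_\la u .$$
The function $|(\xi,\eta)|_*=\max\{|\xi|^{a/2},|\eta|\}$ satisfies the triangle inequality. The symbol of $S_\la$ is $1$ for $|\cdot|_*\le\la$ and $0$ for $|\cdot|_*\ge3\la/2$. Also $\|f\|_{Y^s}^2\sim\sum_\la\la^{2s}\|P_\la f\|^2$. The \emph{spectrum} of a function is the support of its Fourier transform.

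A positive function $g$ of $x$ is \emph{moderate} (at frequency $\la$, with constant $C_0$) if
$$g(x+z)\le C_0(1+\mu|z|)^{20}g(x)\qquad\text{for all }x,z.$$
In that case, for fixed $c>0$, Minkowski's inequality shows that $S^x_{c\la}$ and $\mu^{-1}\partial_xS^x_{c\la}$ are bounded on $L^2(g\,dxdy)$, uniformly in $\la$. Multipliers in $y$ commute with $g$. We use these facts without comment.

\section{Preliminaries}\label{sP}

\subsection{Commutator estimates}

The first lemma is a variant of the smoothing inequalities of \cite{GV,KMR}. It applies to weights whose values vary over a very large range. Let $0<r\le1/2$. Let $m=\phi^2$ be a positive nondecreasing function of $x$, bounded together with its first three derivatives. Define
\begin{align*}
\mathcal D_m(f)&=\int m'f_y^2+\int_{|z|\le r}\int\frac{|m(x)-m(x-z)|}{|z|^{a+2}}\,|f(x,y)-f(x-z,y)|^2\,dxdy\,dz,\\
\mathcal V_m(x)&=\sup_{|z|\le2r}\frac{|m'''(x+z)|}{m(x)}+\int\Big(\frac{\phi(x+z)}{\phi(x)}+\frac{\phi(x)}{\phi(x+z)}\Big)\frac{dz}{\jp z^{a+2}} .
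\end{align*}

\begin{lemma}\label{lcomm}
There are $c,C>0$, depending only on $a$ and $r$, such that for all real $f\in H^\infty(\R^2)$,
$$2\int mf\,\partial_x\Lambda f\le-c\,\mathcal D_m(f)+C\int\mathcal V_m\,mf^2 .$$
\end{lemma}

\begin{proof}
The term $-\partial_y^2$ in $\Lambda$ contributes $-\int m'f_y^2$. For the other term we fix $y$. Given a smooth, even, integrable $k\ge0$, let $D_kf=(\int k)f-k*f$. Then
\begin{equation}\label{idk}
2\int mf\,\partial_xD_kf=-\Big(\int k\Big)\int m'f^2-2\iint m(x)k'(x-x')f(x)f(x').
\end{equation}
Take an even cutoff $\vartheta$, nonincreasing in $|z|$, equal to $1$ for $|z|\le r$ and to $0$ for $|z|\ge2r$. Put
$$k_1=c_a(1-\vartheta)|z|^{-1-a},\qquad k_{0,\delta}=c_a\vartheta(z)(z^2+\delta^2)^{-(1+a)/2}.$$
By \eqref{ker}, $D_x^af=D_{k_1}f+\lim_{\delta\to0}D_{k_{0,\delta}}f$ in $H^1$.

For $k=k_1$, the first term on the right of \eqref{idk} is nonpositive. Since $|k_1'|\lesssim\jp z^{-a-2}$, the second is at most
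$$\iint\frac{\phi(x)}{\phi(x')}|k_1'(x-x')|\big(m(x)f(x)^2+m(x')f(x')^2\big)\lesssim\int\mathcal V_m\,mf^2 .$$

For $k=k_{0,\delta}$, let $K(x,x')=-(m(x)-m(x'))k'(x-x')$. This kernel is symmetric and nonnegative, and $\int K(x,x')\,dx'=(k*m')(x)$. After symmetrization, \eqref{idk} becomes
$$-\frac12\iint K(x,x')|f(x)-f(x')|^2-\int(D_km')f^2 .$$
Since $k$ is even and $a<2$, Taylor's formula gives $|D_km'(x)|\lesssim\sup_{|z|\le2r}|m'''(x+z)|$, uniformly in $\delta$. We let $\delta\to0$, use Fatou's lemma on $|x-x'|\le r$, and integrate in $y$.
\end{proof}

The next operator is a double operator integral in the sense of \cite{BS}.

\begin{lemma}\label{lB}
There is a bilinear Fourier multiplier $(U,f)\mapsto B_\la(U)f$ in the variable $y$, mapping real functions to real functions, such that for $U,f\in H^\infty$,
$$[-\partial_y^2,B_\la(U)]f=[S^y_\la,U]f,\qquad \|B_\la(U)f\|_{L^2_y}\lesssim\la^{-2}\|U\|_{L^\infty_y}\|f\|_{L^2_y}.$$
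\end{lemma}

\begin{proof}
Write $p(\tau)=\int\check p(s)e^{is\tau}ds$, with $\check p$ a Schwartz function. Let $E(s)=e^{-is\partial_y^2/\la^2}$ and
$$B_\la(U)=i\la^{-2}\int\check p(s)\int_0^sE(s')\,U\,E(s-s')\,ds'\,ds .$$
The bound holds because $E(s)$ is unitary. The commutator of $-\partial_y^2$ with $i\la^{-2}E(s')UE(s-s')$ is the derivative of $E(s')UE(s-s')$ in $s'$. This gives the identity. In terms of the output and input frequencies $\eta,\eta'$, the symbol is $(p(\eta^2/\la^2)-p(\eta'^2/\la^2))/(\eta^2-\eta'^2)$, which is real and even.
\end{proof}

On $\R^2$ we let $B_\la(U)$ act for each fixed $x$. It obeys the Leibniz rule in $x$ and $t$. The spectrum of $B_\la(U)f$ lies in the sum of the spectra of $U$ and $f$.

\subsection{Localized regularity}

\begin{lemma}\label{lPoin}
Let $g$ be moderate with constant $C_0$, and assume $g\le m'$. There are $c,\la_0>0$, depending only on $a,r,C_0$, such that
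$$\mathcal D_m(f)\ge c\la^2\int gf^2\qquad\text{whenever }\la\ge\la_0\text{ and }S_{\la/32}f=0 .$$
\end{lemma}

\begin{proof}
Write $S^x,S^y$ for $S^x_{\la/32},S^y_{\la/32}$. Then $f=(1-S^x)f+S^x(1-S^y)f$. By Plancherel's theorem in $y$,
$$\int g\,|S^x(1-S^y)f|^2\lesssim\la^{-2}\int gf_y^2\le\la^{-2}\mathcal D_m(f).$$
The kernel $k$ of $S^x$ has integral one and satisfies $|k(z)|\lesssim\mu(1+\mu|z|)^{-30}$. By the Cauchy-Schwarz inequality,
$$\int g\,|(1-S^x)f|^2\lesssim\iint g(x)|k(z)|\,|f(x,y)-f(x-z,y)|^2\,dxdy\,dz .$$
Since $m'\geq g$, we have $|m(x)-m(x-z)|\gtrsim|z|(1+\mu|z|)^{-20}g(x)$. Also
$$|k(z)|(1+\mu|z|)^{20}|z|^{a+1}\lesssim\mu^{-a}=\la^{-2}.$$
Hence the region $|z|\le r$ contributes $O(\la^{-2}\mathcal D_m(f))$. The region $|z|>r$ contributes $O(\mu^{-1}\int gf^2)$, which is absorbed for large $\la$.
\end{proof}

\begin{lemma}\label{lloc}
Let $s>0$, and let $\chi_1(x)$ be supported in an interval $I$ and bounded together with all its derivatives. Then
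$$\|\chi_1f\|_{Y^s}^2\lesssim\|f\|^2+\sum_\la\la^{2s}\|P_\la f\|^2_{L^2(I\times\R)} .$$
\end{lemma}

\begin{proof}
For $\la\ge32$, the operator $P_\la$ annihilates $(S^x_{\la/32}\chi_1)\,S_{\la/32}f$. Moreover $\|(1-S^x_{\la/32})\chi_1\|_\infty\lesssim_N\la^{-N}$ for all $N$. Therefore
$$\|P_\la(\chi_1f)\|\lesssim_N\la^{-N}\|f\|+\sum_{\la'\ge\la/16}\|P_{\la'}f\|_{L^2(I\times\R)},$$
and Schur's test concludes the proof.
\end{proof}

\subsection{Weighted functions}\label{ssW}

Fix $0<\epsilon\le1$ and $0\le\theta\le a+1$, and put $\beta=(\theta-1)_+$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ for $x\le0$ and $\chi=1$ for $x\ge\epsilon$. Take $r=(16\|\chi'\|_\infty)^{-1}$.

The weights depend on three more parameters: a target time $t_1\in(0,T]$, a truncation level $n\ge1$, and a small $\kappa\in(0,1]$. For each $\la$, set
\begin{gather*}
h=\max\{1,\min\{\kappa\la^2,n\}\},\qquad L=\max\{1,ht_1/T\}^{\beta/a},\\
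\Gamma=h^{\theta-\beta}/L,\qquad M_\la=\Gamma L^{a+1}.
\end{gather*}
Since $\theta-\beta=\min\{\theta,1\}$ and $\beta\le a$, we have
\begin{equation}\label{par}
\Gamma,L\ge1,\qquad \Gamma L\le h,\qquad h^\theta(t_1/T)^\beta\le M_\la\le h^\theta .
\end{equation}
For $t\ge0$ define
\begin{align*}
\Psi(t,x)&=\min\Big\{L,\ \max\Big\{1,\ \frac{1+x_++\kappa\la^2t}{1+x_-}\Big\}\Big\},\qquad G=\frac1{\pi\jp x^2}*\log\Psi,\\
\rho(x)&=\frac1{\jp x^{2}}+\frac{L^{1/2}}{\jp x^{1/2}(L+\jp x)},
\end{align*}
the convolution being in $x$. The weights are
$$\phi_\la=\exp\Big(\chi\log\Gamma+(a+1)G+\int_{-\infty}^x\rho\Big),\qquad m=\phi_\la^2,\qquad g=\big((a+1)G_x+\rho\big)m .$$
The factor $\Gamma^\chi$ produces the gain at small times, and $\Psi^{a+1}$ the gain at later times. The function $\rho$ supplies the smoothing that absorbs the tail of the kernel.

\begin{lemma}\label{lW}
The following estimates hold with constants depending only on $a,\chi,T$.
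\begin{itemize}
\item[(i)] $1\le\phi_\la\lesssim M_\la$, and $\phi_\la(0,x)\lesssim1$ for $x\le0$. Also $\phi_\la(t,x)\gtrsim M_\la$ for $x\ge\epsilon$ and $t\ge t_1/2$; if $\beta=0$, this holds for all $t\ge0$.
\item[(ii)] $\phi_\la\lesssim\phi_{\la'}$ whenever $\la'\ge\la/16$.
\item[(iii)] $\phi_\la(t,x+z)\lesssim R(z)\phi_\la(t,x)$, where
$$R(z)=\big(1+\Gamma\min\{1,|z|\}^4\big)\min\{L,\jp z\}^{a+1}.$$
The functions $m$ and $g$ are moderate.
\item[(iv)] $\rho m\le g\le m_x\lesssim m+\la g$, and $m_t\le2\kappa\la^2g$.
\item[(v)] $\mathcal V_m\lesssim1+(\la+\kappa\la^2)\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\Psi$ is Lipschitz, and almost everywhere
\begin{equation}\label{Psi1}
0\le\partial_x\log\Psi\le\frac1{1+|x|},\qquad \partial_t\log\Psi\le\kappa\la^2\,\partial_x\log\Psi .
\end{equation}
For the second inequality at $x<0$, note that $1+|x|<1+\kappa\la^2t$ wherever $\Psi>1$. We claim that
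\begin{equation}\label{Psi2}
\Psi(t,x)\le\min\{L,1+x-x'\}\,\Psi(t,x')\qquad\text{for }x>x'.
\end{equation}
If $x$ and $x'$ have the same sign, this follows from \eqref{Psi1}. If $x'<0<x$, we may assume $\Psi(t,x')<L$. Then $1+\kappa\la^2t\le(1+|x'|)\Psi(t,x')$, so $1+x+\kappa\la^2t\le(1+|x'|+x)\Psi(t,x')$. This proves \eqref{Psi2}.

By \eqref{Psi2}, $|G-\log\Psi|\lesssim1$. Since also $\int\rho\lesssim1$, we obtain
\begin{equation}\label{phisim}
\phi_\la\sim\Gamma^{\chi}\,\Psi^{a+1}.
\end{equation}
All $x$-derivatives of $G$ of positive order, and $\rho$ with all its derivatives, are bounded uniformly in the parameters. Both $G_x$ and $\rho$ change by a factor $O(\jp z^2)$ under translation by $z$.

(i) Use \eqref{phisim}, together with $\Psi(0,x)=1$ for $x\le0$. For $t\ge t_1/2$ we have $1+\kappa\la^2t\gtrsim\max\{1,ht_1/T\}\ge L$. If $\beta=0$, then $L=1$.

(ii) The quantities $\Gamma$ and $\Psi$ are nondecreasing in $\la$. They grow by a factor at most $4$ when $\la$ is doubled.

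(iii) For $0<\sigma\le1$ we have $\Gamma^\sigma=\sigma^{-4\sigma}(\Gamma\sigma^4)^\sigma\lesssim1+\Gamma\sigma^4$. Apply this with $\sigma=|\chi(x+z)-\chi(x)|$, and use \eqref{Psi2} and \eqref{phisim}. Since $\Gamma\le\la^2\le\mu^4$, we have $R(z)\lesssim(1+\mu|z|)^7$. Hence $m$ and $g$ are moderate.

(iv) We have $m_x=2g+2m\chi'\log\Gamma$, and $\chi'\log\Gamma\lesssim\la\rho$. The bound on $m_t$ follows by convolving \eqref{Psi1}.

(v) The first term in $\mathcal V_m$ is $O(1)$ for $|x|\ge2$. For $|x|\le2$, the choice of $r$ bounds it by $C(1+\log\Gamma)^3\Gamma^{1/4}\lesssim\la\rho$.

Consider the integral term. If $|x|\ge4$ and $|z|\le|x|/2$, then $\phi_\la(t,x+z)\sim\phi_\la(t,x)$ by \eqref{Psi1} and \eqref{phisim}. In all other cases $\jp z\ge\jp x/5$. By (iii), the integral is therefore at most a constant times
\begin{align*}
1+\Gamma\int_{\jp z\ge\jp x/5}\min\Big\{1,\frac L{\jp z}\Big\}^{a+1}\frac{dz}{\jp z}
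&\lesssim1+\Gamma\min\Big\{\frac{L^{1/2}}{\jp x^{1/2}},\frac{L^{3/2}}{\jp x^{3/2}}\Big\}\\
&\lesssim1+\Gamma L\rho(x).
\end{align*}
Finally, $\Gamma L\le1+\kappa\la^2$ by \eqref{par}.
\end{proof}

\section{Kato's smoothing effect}\label{sK}

Fix $v\ge0$. In this section and the next, the functions $\phi_\la,m,g,\rho$ are evaluated at $(t,x+vt)$.

\begin{prop}\label{pK}
Let $N>0$. There are $\kappa,\la_0,c,C>0$, independent of $n$ and $t_1$, with the following property. Let $\la\ge\la_0$, and let $U$ be real with $|U|\le N$ and $U_x\in L^1([0,T];L^\infty)$. Let $f\in W^{1,1}([0,T];H^\infty)$ be real and satisfy
$$S_{\la/32}f=0,\qquad \mathcal Lf+Uf_x=F .$$
Then, for almost every $t$,
$$\frac d{dt}\|\phi_\la f\|^2+c\la^2\int\rho\,mf^2\le C(1+\|U_x\|_\infty)\|\phi_\la f\|^2+2\|\phi_\la f\|\,\|\phi_\la F\| .$$
\end{prop}

\begin{proof}
Integrating by parts in the transport term, we find
\begin{align*}
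\frac d{dt}\int mf^2={}&2\int mf\,\partial_x\Lambda f+\int\big(m_t+(v+U)m_x+U_xm\big)f^2+2\int mfF .
\end{align*}
We apply Lemma \ref{lcomm}, Lemma \ref{lPoin} and Lemma \ref{lW}(iii)--(v). For large $\la$, the right-hand side is at most
$$\big(-c_1\la^2+C_1\kappa\la^2+C_2\la\big)\int gf^2+C_2(1+\|U_x\|_\infty)\int mf^2+2\int mfF .$$
Here $c_1,C_1$ depend only on $a,\chi,T$, while $C_2$ depends also on $v$ and $N$. Choose $\kappa\le c_1/(4C_1)$, then take $\la_0$ large, and use $g\ge\rho m$.
\end{proof}

\section{Proof of Theorems \ref{tH} and \ref{tY}}\label{sM}

\subsection{Proof of Theorem \ref{tY}}

Put $\theta=(s-s_0)/2\in[0,a+1]$, so that $\beta=(\theta-1)_+$. After a translation and a change of $\epsilon$, we may assume that $u_0\in Y^s(\{x>-\epsilon\})$ with $\epsilon\le1$. It then suffices to prove \eqref{eY} at $t=t_1$ on the sets $\{x+vt>2\epsilon\}$ and $\{2\epsilon<x+vt<\tau\}$.

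We use the weights of Subsection \ref{ssW}, with $\kappa$ given by Proposition \ref{pK} for $N=C\|u\|_{L^\infty}$. Constants may depend on $u$, but not on $\la$, $n$ or $t_1$. Define
$$\mathcal N(t)=\sum_\la\la^{2s_0}\|\phi_\la u_\la\|^2,\qquad \mathcal R_\la(t)=\sum_{\la'\ge\la/16}\|\phi_{\la'}u_{\la'}\| .$$
Since $\phi_\la\lesssim n^\theta$, the function $\mathcal N$ is bounded on $[0,T]$ for each $n$. Since $s_0>0$, Schur's test gives
\begin{equation}\label{schur}
\sum_\la\la^{2s_0}\mathcal R_\la^2\lesssim\mathcal N .
\end{equation}
We call a function $F$ \emph{acceptable} if $\|\phi_\la F\|\lesssim(1+\|u_x\|_\infty)\mathcal R_\la$.

\subsubsection*{Step 1. The equation for a dyadic block}
For $\la\ge32$, let
$$U=S_{\la/32}u,\qquad \widetilde P=S_{4\la}-S_{\la/4},\qquad \tilde u=\widetilde Pu .$$
By Lemma \ref{lW}(ii),
\begin{equation}\label{hi}
\|\phi_\la(u-U)\|+\|\phi_\la\tilde u\|\lesssim\mathcal R_\la .
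\end{equation}
The spectrum of $U$ lies in $\{|\cdot|_*\le\la/16\}$. Hence $P_\la(Uu_x)=P_\la(U\tilde u_x)$, and
$$\mathcal Lu_\la+U\partial_xu_\la=-[P_\la,U]\tilde u_x-P_\la\big((u-U)u_x\big).$$
The last term is acceptable by \eqref{hi}. For $\la'\in\{\la,\la/2\}$ we have
$$[S_{\la'},U]=S^x_{\la'}[S^y_{\la'},U]+[S^x_{\la'},U]S^y_{\la'} .$$
Writing $[S^x_{\la'},U]$ by means of its kernel, we see that its norm on $L^2(m\,dxdy)$ is $O(\mu^{-1}\|u_x\|_\infty)$. Since $\|\phi_\la\tilde u_x\|\lesssim\mu\mathcal R_\la$, its contribution is acceptable. Now set
$$\mathcal B(U)=S^x_\la B_\la(U)-S^x_{\la/2}B_{\la/2}(U).$$
By Lemma \ref{lB},
\begin{equation}\label{block}
\mathcal Lu_\la+U\partial_xu_\la=-[-\partial_y^2,\mathcal B(U)]\tilde u_x+\text{acceptable terms},
\end{equation}
and, for any $W$ and $f$,
\begin{equation}\label{Bb}
\|\phi_\la\mathcal B(W)f\|\lesssim\la^{-2}\|W\|_\infty\|\phi_\la f\| .
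\end{equation}

\subsubsection*{Step 2. The correction}
Let $q_\la=\mathcal B(U)\tilde u$. Its spectrum lies in $\{\la/8\le|\cdot|_*\le8\la\}$, and
\begin{equation}\label{qb}
\|\phi_\la q_\la\|\lesssim\la^{-2}\mathcal R_\la .
\end{equation}
Since $\mathcal L\tilde u=-\widetilde P(uu_x)$, the Leibniz rule gives
\begin{equation}\label{qeq}
\begin{aligned}
\mathcal Lq_\la+U\partial_xq_\la={}&-[-\partial_y^2,\mathcal B(U)]\tilde u_x+\mathcal B(U_t)\tilde u+\partial_y^2\mathcal B(U_x)\tilde u\\
&-\mathcal B(U)\widetilde P(uu_x)+U\partial_xq_\la-[\mathcal A,\mathcal B(U)]\tilde u .
\end{aligned}
\end{equation}
We check that the last five terms are acceptable.

The kernel of $S_{\la/32}\Lambda$ has $L^1$ norm $O(\la^2)$. By the equation, $\|U_t\|_\infty\lesssim\la^2\|u_x\|_\infty$, so \eqref{Bb} handles $\mathcal B(U_t)\tilde u$. It also handles $\partial_y^2\mathcal B(U_x)\tilde u$, whose spectrum lies in $|\eta|\le8\la$.

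Next, $\widetilde P(U^2)=0$, so $\widetilde P(uu_x)=\frac12\partial_x\widetilde P((u+U)(u-U))$. By \eqref{hi}, \eqref{Bb} and \eqref{qb},
$$\|\phi_\la\mathcal B(U)\widetilde P(uu_x)\|+\|\phi_\la U\partial_xq_\la\|\lesssim\mu\la^{-2}\mathcal R_\la\le\mathcal R_\la .$$

In the last term we may replace $\mathcal A$ by $\mathcal AS^x_{8\la}$. By \eqref{ker} and scaling, the kernel $k$ of this operator satisfies $|k(z)|\lesssim(\mu^{-1}+|z|)^{-a-2}$. Suppressing $y$, we have for $\la'\in\{\la,\la/2\}$
$$[\mathcal A,B_{\la'}(U)]\tilde u\,(x)=\int k(z)\,B_{\la'}\big(U(x-z)-U(x)\big)\tilde u(x-z)\,dz .$$
By Lemma \ref{lB} and Lemma \ref{lW}(iii), the weighted norm of this expression is at most
$$C\la^{-2}(1+\|u_x\|_\infty)\,\mathcal R_\la\int|k(z)|\min\{1,|z|\}R(z)\,dz .$$
The integral is $\lesssim\mu^a+\Gamma(1+\log L)\lesssim\la^2$, by \eqref{par}. So this term is acceptable too.

Subtracting \eqref{qeq} from \eqref{block}, we conclude that $f_\la=u_\la-q_\la$ satisfies
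\begin{equation}\label{feq}
S_{\la/32}f_\la=0,\qquad \mathcal Lf_\la+U\partial_xf_\la\ \text{ is acceptable}.
\end{equation}
All the functions involved have bounded spectrum, and $uu_x\in L^1([0,T];L^2)$. Hence these computations need no regularization, and $f_\la\in W^{1,1}([0,T];H^\infty)$.

\subsubsection*{Step 3. Summation}
Apply Proposition \ref{pK} to \eqref{feq}, integrate in time, and sum using \eqref{schur} and \eqref{qb}. We get
\begin{align*}
\sum_{\la\ge\la_0}\la^{2s_0}\Big(\|\phi_\la f_\la(t)\|^2+\la^2\int_0^t\!\!\int\rho\,mf_\la^2\Big)\lesssim\mathcal N(0)+\int_0^t(1+\|u_x\|_\infty)\,\mathcal N\,dt' .
\end{align*}
The same two estimates give
$$\mathcal N(t)\le C(\la_0)\|u(t)\|^2+2\sum_{\la\ge\la_0}\la^{2s_0}\|\phi_\la f_\la(t)\|^2+C\la_0^{-4}\mathcal N(t),$$
with $C$ independent of $\la_0$. We enlarge $\la_0$ to absorb the last term, and apply Gronwall's lemma. By \eqref{qb} and $\rho\lesssim1$, we may replace $f_\la$ by $u_\la$ in the space-time integral. Thus
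\begin{equation}\label{final}
\sup_{[0,T]}\mathcal N+\sum_\la\la^{2s_0+2}\int_0^T\!\!\int\rho\,\phi_\la^2u_\la^2\lesssim1+\mathcal N(0).
\end{equation}

\subsubsection*{Step 4. Conclusion}
Write $u_0=g_1+g_2$, where $g_1\in Y^s(\R^2)$, and $g_2\in Y^{s_0}$ vanishes for $x>-\epsilon$. By Lemma \ref{lW}(i) and \eqref{par}, $\phi_\la\lesssim\la^{2\theta}$ and
$$\|\phi_\la(0)P_\la u_0\|\lesssim\la^{2\theta}\|P_\la g_1\|+\|P_\la g_2\|+\la^{2\theta}\|P_\la g_2\|_{L^2(\{x>0\})} .$$
The last norm decays faster than any power of $\la$, because the kernel of $P_\la$ is a Schwartz function at scale $\mu^{-1}$ in $x$. Hence $\mathcal N(0)\lesssim1$, uniformly in $n$ and $t_1$.

We insert in \eqref{final} the lower bounds from Lemma \ref{lW}(i) and \eqref{par}, together with $\rho\ge\jp x^{-2}$. Letting $n\to\infty$, we obtain
\begin{align*}
&\sum_\la\la^{2s}\|u_\la(t_1)\|^2_{L^2(\{x+vt_1>\epsilon\})}\\
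&\qquad+\int_{t_1/2}^{t_1}\sum_\la\la^{2s+2}\|u_\la(t)\|^2_{L^2(\{\epsilon<x+vt<\tau+1\})}\,dt\lesssim t_1^{-2\beta}.
\end{align*}
If $\beta=0$, the integral may start at $0$. Lemma \ref{lloc} now yields \eqref{eY}. \qed

\subsection{Proof of Theorem \ref{tH}}

Since $s_0>1$, the solution is bounded, and Theorem \ref{tY} applies. Let $\chi_1$ be a smooth cutoff equal to $0$ for $x\le x_0+\epsilon/2$ and to $1$ for $x\ge x_0+\epsilon$. Put $w(t)=\chi_1(x+vt)u(t)$. Then \eqref{eY} gives $\|J_y^sw(t)\|\lesssim t^{-\beta}$, where $J_y^s=(1-\partial_y^2)^{s/2}$.

The kernel of $J_x^s$ is smooth and rapidly decreasing away from the origin. Hence $J_x^su_0\in L^2(\{x>x_0+\epsilon/8\})$. We use Theorem \ref{tFMR}(b) and the standard localization inequality (see \cite[Subsection 3.3]{FMR})
$$\|J_x^s(\chi_1f)\|\lesssim\|J_x^sf\|_{L^2(\{x>x_0+\epsilon/4\})}+\|f\| .$$
They give $\|J_x^sw(t)\|\lesssim1$. Since $\|w\|_{H^s}\sim\|J_x^sw\|+\|J_y^sw\|$, the theorem follows. \qed

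\section{Proof of Theorem \ref{tS}}\label{sS}

We first prove a stability estimate. Let $\phi$ be one of the two weights
\begin{equation}\label{two}
\phi\equiv1,\qquad\text{or}\qquad\phi(x)=(1+\jp x-x)^{-a-7/8},
\end{equation}
and let $m=\phi^2$. In both cases $|m^{(j)}|\lesssim m$ and $\phi(x+z)\lesssim\jp z^{a+7/8}\phi(x)$. So $\mathcal V_m$ is bounded.

\begin{lemma}\label{lstab}
Let $u$ be a solution given by Theorem \ref{tFMR}. Let $W\in C([0,T];H^\infty)$ be real, with $W(0)=u_0$ and $F:=\mathcal LW+WW_x\in L^1([0,T];L^2)$. Then $w=u-W$ satisfies
$$\|\phi w(t)\|+\Big(\int_0^t\!\!\int m'w_y^2\Big)^{1/2}\le C\int_0^t\|\phi F\|\,dt' .$$
The constant depends only on $a$, $T$ and the $L^\infty$ norms of $u$, $W$ and $W_x$.
\end{lemma}

\begin{proof}
We have $\mathcal Lw=F_1$, where $F_1=-\partial_x(Ww+w^2/2)-F\in L^1([0,T];L^2)$. Apply Lemma \ref{lcomm} to $S_\la w$, integrate in time, and let $\la\to\infty$. This gives
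$$\|\phi w(t)\|^2+c\int_0^t\!\!\int m'w_y^2\le C\int_0^t\|\phi w\|^2+2\int_0^t\!\!\int mwF_1 .$$
Since $w(t)\in H^1\cap L^\infty$, integration by parts yields
$$2\int mwF_1=\int\Big(m'W-mW_x+\tfrac23m'w\Big)w^2-2\int mwF .$$
Gronwall's lemma completes the proof.
\end{proof}

\subsection{Reduction by category}

For an integer $n\ge1/T$, consider the sets of $u_0\in\mathfrak B_\nu$ defined by
\begin{align*}
\mathcal F_1&:\quad\|u(t)\|_{Y^s(\{x>n\})}\le n\ \text{ for some }t\in[1/n,T],\\
\mathcal F_2&:\quad t^\sigma\|u(t)\|_{Y^s(\{x>n\})}\le n\ \text{ for all }t\in(0,1/n],\\
\mathcal F_3&:\quad\|u\|_{L^2(I;Y^s(B))}\le n,\\
\mathcal F_4&:\quad\|u(t)\|_{H^s(\Pi_\nu(n))}\le n\ \text{ for some }t\in[1/n,T].
\end{align*}
The parameters $\nu,s,\sigma,I,B$ are as in (i)--(iv), respectively. These sets are closed, by continuity of the flow and lower semicontinuity of the norms. The data for which one of (i)--(iv) fails are covered by countably many of them, since $s,\sigma,I,B$ may be taken rational. By Baire's theorem, it suffices to show that each $\mathcal F_j$ has empty interior in $\mathfrak B_\nu$.

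Suppose not. By density, the interior contains a datum $\bar u_0\in C_c^\infty$. Its solution $\bar u$ belongs to $C([0,T];H^\infty)$. Let $\delta>0$ be small, and let $\la$ be a large real parameter. We shall take
$$u_0=\bar u_0+A\psi,\qquad \psi\in H^\infty,\qquad \psi=0\text{ on }\Pi_\nu(0),\qquad \|A\psi\|_{H^{s_0}}\lesssim\la^{-\delta},$$
where $A>0$ is an amplitude. For large $\la$ we then have $u_0\in\mathcal F_j$, and the solution $u$ is bounded uniformly in $\la$. We write
\begin{equation}\label{dec}
u=\bar u+AV+w,\qquad V=e^{t\partial_x\Lambda}\psi .
\end{equation}
Lemma \ref{lstab} applies with $W=\bar u+AV$ and
$$F=A\,\partial_x(\bar uV)+A^2VV_x .$$
Constants below may depend on $\bar u$ and on the parameters of $\mathcal F_j$.

\subsection{Case $\nu=(1,0)$}

Fix a nonzero $b\in C_c^\infty((-2,-1))$ with $b\ge0$. Fix a nonzero Schwartz function $\gamma_0\ge0$ whose Fourier transform is supported in $[-1,1]$. For $\ell\ge1$, take
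$$\psi=b(x/\ell)\gamma(y),\qquad \gamma(y)=\gamma_0(y)\cos\la y,\qquad A=\ell^{-1/2}\la^{-s_0-\delta}.$$
With $b_\tau=e^{\tau\mathcal A}b$ and $\tau=t\ell^{-a-1}$, the linear solution is
\begin{equation}\label{V}
V(t,x,y)=\frac1{2\pi}\int e^{iy\eta}\,\widehat\gamma(\eta)\,b_\tau\Big(\frac{x+t\eta^2}\ell\Big)\,d\eta .
\end{equation}
Taylor's formula on the Fourier side gives
\begin{equation}\label{tay}
b_\tau=b+\tau\mathcal Ab+O(\tau^2)\quad\text{in }W^{1,\infty}(\R).
\end{equation}
For $x>-1$ we have $b(x)=0$ and, by \eqref{ker},
\begin{equation}\label{pos}
\mathcal Ab(x)=(a+1)c_a\int\frac{b(x')}{(x-x')^{a+2}}\,dx'>0 .
\end{equation}

By \eqref{V} and \eqref{tay}, $|V|+|V_x|\lesssim\mathbf 1_{\{x\le-\ell\}}+\ell^{-a-1}$. Also $\|V_x\|\lesssim1$. With the second weight in \eqref{two}, it follows that $\|\phi F\|\lesssim A\ell^{-a-7/8}$. Lemma \ref{lstab} gives
\begin{equation}\label{werr}
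\|\phi w(t)\|+\Big(\int_0^t\!\!\int m'w_y^2\Big)^{1/2}\lesssim At\,\ell^{-a-7/8}.
\end{equation}

\subsubsection*{The sets $\mathcal F_1$ and $\mathcal F_2$}
We test \eqref{dec} against $\psi^*(x,y)=\psi(-x,y)$. This function is supported in $\{x>\ell\}$, where $\phi\sim1$. It satisfies $\|\psi^*\|\lesssim\ell^{1/2}$ and $\|\psi^*\|_{Y^{-s}}\lesssim\ell^{1/2}\la^{-s}$.

Assume that $t\la^2\le T\ell$, so that $t\eta^2/\ell$ is bounded on the support of $\widehat\gamma$. For large $\ell$, formulas \eqref{V}--\eqref{pos} give
$$\int V\psi^*=\frac\ell{2\pi}\int|\widehat\gamma(\eta)|^2\int b_\tau\Big(x+\frac{t\eta^2}\ell\Big)b(-x)\,dx\,d\eta\gtrsim\ell\tau=t\ell^{-a}.$$
On the other hand, $|\int w\psi^*|\lesssim At\ell^{-a-3/8}$ by \eqref{werr}. So there is $\ell_0\ge n$, independent of $\la$, such that
\begin{equation}\label{low}
\|u(t)-\bar u(t)\|_{Y^s(\{x>n\})}\gtrsim t\,\ell^{-a-1}\la^{s-s_0-\delta}\qquad\text{if }\ell\ge\ell_0,\ \ t\la^2\le T\ell .
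\end{equation}

For $\mathcal F_1$, take $\ell=\la^2$. The right-hand side of \eqref{low} is $\gtrsim\la^{s-s_0-2a-2-\delta}$ for all $t\in[1/n,T]$. Since $2a+2=2\alpha+4$, it tends to infinity when $\delta$ is small. This contradicts $u_0\in\mathcal F_1$.

For $\mathcal F_2$, take $\ell=\ell_0$ and $t=T\la^{-2}$. Then \eqref{low} and $u_0\in\mathcal F_2$ give $\la^{s-s_0-2-\delta}\lesssim\la^{2\sigma}$. This is false when $\delta$ is small and $\la$ is large.

\subsubsection*{The set $\mathcal F_3$}
Take $\ell=\la^2$. For $(x,y)\in B$ and $\eta$ in the support of $\widehat\gamma$, we have $(x+t\eta^2)/\ell=t+O(\la^{-1})$. Hence, uniformly on $I\times B$,
$$V=\ell^{-a-1}\big(t\,(\mathcal Ab)(t)\,\gamma_0(y)\cos\la y+O(\la^{-1})\big).$$
Let $\Theta=\Theta_0(t,x,y)\cos\la y$, where $\Theta_0\in C_c^\infty(I\times B)$ is nonnegative and nonzero. The function $\gamma_0$ is analytic, so $\gamma_0\Theta_0\not\equiv0$. By \eqref{pos}, $\iint V\Theta\gtrsim\ell^{-a-1}$ for large $\la$.

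On $B$ we have $m\sim m'\sim1$. Integrating by parts in $y$ and using \eqref{werr}, we get
$$\Big|\iint w\Theta\Big|\lesssim\la^{-1}A\ell^{-a-7/8}=A\ell^{-a-11/8}.$$
Since $u_0\in\mathcal F_3$ and $\|\Theta\|_{L^2_tY^{-s}}\lesssim\la^{-s}$, it follows that
$$\la^{-s_0-2a-3-\delta}=A\ell^{-a-1}\lesssim\Big|\iint(u-\bar u)\Theta\Big|\lesssim\la^{-s}.$$
For small $\delta$ this contradicts $s>s_0+2a+3=s_0+2\alpha+5$.

\subsection{Case $\nu\ne(1,0)$}

Write $\mathbf x=(x,y)$ and $\zeta=(\xi,\eta)$. The group $e^{t\partial_x\Lambda}$ has symbol $e^{it\omega}$, where $\omega=\xi|\xi|^a+\xi\eta^2$. We have
$$\nu\cdot\nabla\omega=Q(\zeta)+(a+1)\nu_1|\xi|^a,\qquad Q(\zeta)=\nu_1\eta^2+2\nu_2\xi\eta .$$
Since $\nu\ne(1,0)$, there is $\zeta_0$ with $Q(\zeta_0)=-1$. Fix a nonzero real $b\in C_c^\infty(\{\nu\cdot\mathbf x<0\})$, and take
$$\psi(\mathbf x)=b(\mathbf x-\mathbf x_*)\cos\big(\la\zeta_0\cdot(\mathbf x-\mathbf x_*)\big),\qquad \nu\cdot\mathbf x_*=0,\qquad A=\la^{-s_0-\delta}.$$
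Uniformly in $t$ and $\mathbf x_*$, and for large $\la$,
$$\|V\|\sim1,\qquad \|V\|_\infty\lesssim1,\qquad \|V_x\|+\|V_x\|_\infty\lesssim\la,\qquad \|V\|_{H^{-s}}\lesssim\la^{-s}.$$

For fixed $\la$, the orbits of $\bar u$ and $V$ over $[0,T]$ are compact in $H^3$. We may therefore choose $|\mathbf x_*|$ so large that $\sup_t\|\partial_x(\bar uV)\|\le\la^{-1}$. Since $s_0>1$, we have $A\la\to0$, and so $\|F\|=o(A)$. Lemma \ref{lstab} with $\phi\equiv1$ gives $\sup_t\|w(t)\|=o(A)$.

The Fourier transform of $\mathbf xV$ is $e^{it\omega}(i\nabla\widehat\psi-t\nabla\omega\,\widehat\psi)$. Hence
$$\|(\nu\cdot\mathbf x-t\la^2)V(t)\|\lesssim\|(\nu\cdot\mathbf x)\psi\|+\|(\nu\cdot\nabla\omega+\la^2)\widehat\psi\|\lesssim\la^a .$$
Because $a<2$, the $L^2$ norm of $V(t)$ on $\{\nu\cdot\mathbf x\le n+2\}$ tends to zero, uniformly for $t\in[1/n,T]$.

Let $0\le\chi_1\le1$ be a smooth function of $\nu\cdot\mathbf x$, equal to $0$ for $\nu\cdot\mathbf x\le n+1$ and to $1$ for $\nu\cdot\mathbf x\ge n+2$. At the time $t$ provided by $u_0\in\mathcal F_4$, we obtain
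$$A\lesssim\int\chi_1(u-\bar u)V\le\|\chi_1(u-\bar u)\|_{H^s}\|V\|_{H^{-s}}\lesssim\la^{-s}.$$
This is false for $\delta<s-s_0$ and large $\la$. The proof of Theorem \ref{tS} is complete. \qed

\end{document}
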